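\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Rational points, arithmetic equivalence, \\ and derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \A {\mathbb A}
\newcommand \C {\mathbb C}
\newcommand \G {\mathbb G}
\newcommand \LL {\mathbb L}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \R {\mathbb R}
\newcommand \Z {\mathbb Z}
\newcommand \cB {\mathcal B}
\newcommand \cD {\mathcal D}
\newcommand \cF {\mathcal F}
\newcommand \cK {\mathcal K}
\newcommand \cL {\mathcal L}
\newcommand \cM {\mathcal M}
\newcommand \cO {\mathcal O}
\newcommand \cR {\mathcal R}
\newcommand \cS {\mathcal S}
\newcommand \cT {\mathcal T}
\newcommand \cV {\mathcal V}

\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \End {End}
\DeclareMathOperator \Gal {Gal}
\DeclareMathOperator \Sym {Sym}
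\DeclareMathOperator \Tr {Tr}
\DeclareMathOperator \ind {ind}
\DeclareMathOperator \Cone {Cone}

\newtheorem {thm} {Theorem}
\newtheorem {lem} [thm] {Lemma}
\newtheorem {prop} [thm] {Proposition}
\theoremstyle{definition}
\newtheorem* {question*} {Question}
\renewcommand \labelenumi {(\alph{enumi})}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Over any number field, we show that every positive integer is the index of a smooth projective variety that is derived equivalent to a rational variety. Thus derived equivalence fails to preserve zero-cycles of degree 1 at every prime, not only at 2, and we show that it fails for Calabi--Yau varieties as well. The examples come from a new source of derived equivalences: two number fields have the same zeta function if and only if the twisted Fermat orbifolds attached to them are derived equivalent. We prove this using vanishing cycles on the mirror.
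\end{abstract}

\section{Introduction}

Our starting point is a question of Esnault, recorded in \cite[Question~2]{ab}:

\begin{question*}
Let $X$ and $Y$ be derived equivalent smooth projective varieties over a field $k$. If $X$ has a $k$-point, must $Y$ have one?
\end{question*}

\noindent One way to measure a failure is by the \emph{index} of $Y$, the smallest positive degree of a zero-cycle on it.

Positive answers were obtained by Antieau, Krashen, and Ward \cite{akw} for curves of genus 1, and by Honigs \cite{honigs} for threefolds over finite fields. Hassett and Tschinkel \cite{ht} proved that derived equivalent K3 surfaces have the same index.

Addington, Antieau, Frei, and Honigs \cite{aafh} found the first counterexamples. They showed that the Jacobian of a curve of genus $g$ is derived equivalent to its torsor $\operatorname{Pic}^{g-1}$, which need not have a point, and they used families of such torsors to treat a pair of hyperk\"ahler 4-folds. Because of the canonical class, this torsor has order at most 2, so in their examples the index of $Y$ is a power of 2. We know of no example in the literature where an odd prime intervenes.

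Hashimoto, Honigs, Lamarche, and Vogt \cite{hhlv} took up the question for Calabi--Yau threefolds, and found no difference between the members of the pair they studied. Ballard, Duncan, Lamarche, and McFaddin \cite{bdlm} studied the related question of whether exceptional collections detect rational points on twisted toric varieties.
\bigskip

We show that there is no restriction at all on the index of $Y$, even when $X$ is rational.

\begin{thm} \label{index_thm}
Let $k$ be a number field and $m$ a positive integer.
\begin{enumerate}
\item There are smooth projective varieties $X$ and $Y$ over $k$ and a $k$-linear exact equivalence
\[ D^b(X) \cong D^b(Y) \]
such that $X$ is $k$-rational and $Y$ has index exactly $m$. Moreover $Y$ has points over every completion of $k$.
\item There are derived equivalent Calabi--Yau varieties $X$ and $Y$ over $k$ such that $X$ has a $k$-point and the index of $Y$ is divisible by $m$.
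\end{enumerate}
\end{thm}

The equivalences do not come from Fourier duality for Abelian varieties, but from arithmetic equivalence. Two \'etale $k$-algebras are called \emph{arithmetically equivalent} if the corresponding finite Galois sets span isomorphic linear representations. For number fields, viewed as $\Q$-algebras, this says that they have the same Dedekind zeta function \cite{perlis}. The notion goes back to Gassmann; Sunada \cite{sunada} used it to make isospectral manifolds, and Prasad \cite{prasad} used a refinement to make curves with isomorphic Jacobians.

To an \'etale algebra $E$ of degree $d$ we attach the orbifold
\[ Z_E = \Bigl[ \{ y \in \P(E) : \Tr(y^d) = 0 \} \Bigm/ \bigl( (R_{E/k}\,\mu_d)/\mu_d \bigr) \Bigr]. \]
It is a twisted form of the quotient of the Fermat hypersurface of degree $d$ in $\P^{d-1}$ by all of its diagonal symmetries.

\begin{thm} \label{zeta_thm}
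Let $E$ and $E'$ be \'etale algebras of degree $d \ge 3$ over a field $k$ of characteristic zero. There is a Fourier--Mukai equivalence
\[ D^b(Z_E) \cong D^b(Z_{E'}) \]
defined over $k$ if and only if $E$ and $E'$ are arithmetically equivalent.
\end{thm}

\noindent The idea is as follows. By Futaki and Ueda's mirror symmetry theorem \cite{fu}, the split form of $D^b(Z_E)$ is the Fukaya--Seidel category of the Fermat polynomial, and the Galois group acts on the mirror by permuting the variables. If $E$ and $E'$ are arithmetically equivalent, then their two Fermat polynomials live on the same representation, so one can be deformed to the other through nonsingular invariant forms. Symplectic topology does not notice the deformation. We carry this out in \S\ref{van_sec}, and descend to $k$ in \S\ref{orb_sec}.
\bigskip

In \S\ref{var_sec} we pass from orbifolds to varieties, by taking cyclic covers and resolving them. For $c \in k^\times$, let $T_{E,c}$ be the affine variety $N_{E/k}(y) = c$, a torsor under a torus.

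\begin{thm} \label{norm_thm}
Let $k$ be a field of characteristic zero, let $E$ be an \'etale $k$-algebra that is arithmetically equivalent to an algebra having $k$ as a factor, and let $c \in k^\times$.
\begin{enumerate}
\item There are derived equivalent smooth projective varieties $X$ and $Y$ over $k$ such that $X$ is $k$-rational and $Y$ is stably birational to $T_{E,c}$.
\item There are derived equivalent Calabi--Yau varieties $X$ and $Y$ over $k$ such that $X$ has a $k$-point and $Y$ admits a rational map to $T_{E,c}$.
\end{enumerate}
\end{thm}

\noindent In \S\ref{nf_sec} we deduce Theorem~\ref{index_thm}, taking $E$ to be a product of cyclic extensions of degree $m$.

Our varieties have very large dimension, which we have not tried to control. Some growth is unavoidable: if $\Phi$ is the equivalence and $x \in X(k)$, then $\chi(\Phi\cO_X, \Phi\cO_x) = 1$, so by Riemann--Roch the index of $Y$ has no prime factor larger than $\dim Y + 1$. We do not settle Esnault's question over finite fields, where Orlov's conjecture on motives \cite{orlov_motives} predicts a positive answer. Over such fields, arithmetically equivalent algebras are isomorphic, and our construction gives nothing.

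\paragraph{Conventions}
The field $k$ has characteristic zero, $G = \Gal(\bar k/k)$, and a bar denotes base change to $\bar k$. We write $\P(E)$ for the space of lines in $E$, and $\Tr$ and $N$ (or $N_E$) for the trace and norm to $k$. Varieties are geometrically integral, and equivalences are exact and linear over the base field. A Calabi--Yau variety is a smooth projective variety with trivial canonical bundle and $H^j(\cO) = 0$ for $0 < j < \dim$.

\section{Equivariant vanishing cycles} \label{van_sec}

\subsection{Collections indexed by a product of zigzags}

Fix $d \ge 3$. Make $I = \{1, \dotsc, d-1\}$ into a zigzag poset, with $j \prec j'$ when $|j - j'| = 1$ and $j \equiv d-1 \pmod 2$. If a monic real polynomial of degree $d$ has $d-1$ distinct real critical points, numbered from left to right, then $j \prec j'$ says that $j$ is a local minimum and $j'$ is an adjacent local maximum.

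For a finite set $\Omega$, give $I^\Omega$ the product order, and let $\Lambda_\Omega$ be its incidence algebra, over $\Q$ unless another field is indicated. Thus $\Lambda_\Omega$ has a basis $e_{ab}$ for $a \preceq b$, with $e_{bc} e_{ab} = e_{ac}$. An \emph{$\Omega$-collection} in a triangulated category is a family of objects $T_a$, $a \in I^\Omega$, that generates the category and whose graded endomorphism algebra is $\Lambda_\Omega$, placed in degree 0, with $e_{ab} \colon T_a \to T_b$. The basic example is the family of indecomposable projectives $P_a \in D^b(\Lambda_\Omega)$. The group $\Sym(\Omega)$ acts on $\Lambda_\Omega$, and $g P_a \cong P_{ga}$.

\begin{lem} \label{cube}
The following hold over any field $K$.
\begin{enumerate}
\item Suppose that $\Hom^*(T_a,T_b)$ is 1-dimensional whenever $a \prec b$, and that the composition of generators is non-zero whenever $a \prec b \prec c$. After shifting the $T_a$, these spaces lie in degree 0, and together with the identity maps they span a copy of $\Lambda_\Omega$. The shifts are unique up to a common constant.
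\item An automorphism of $\Lambda_\Omega$ that fixes every $e_{aa}$ is inner.
\end{enumerate}
\end{lem}
\begin{proof}
The order complex of $I^\Omega$ is a cube, hence contractible. In (a), the degrees of the generators form a 1-cocycle with values in $\Z$, and the structure constants form a 2-cocycle with values in $K^\times$. In (b), the automorphism rescales the $e_{ab}$ by a 1-cocycle with values in $K^\times$. All of these are coboundaries.
\end{proof}

The goal of this section is a purely algebraic statement:

\begin{prop} \label{key_prop}
Let $\Gamma$ be a finite group, and let $\Omega$ and $\Omega'$ be finite $\Gamma$-sets with $\C^\Omega \cong \C^{\Omega'}$ as representations. Then $D^b(\Lambda_\Omega)$ contains an $\Omega'$-collection $(T_b)$ such that $\gamma T_b \cong T_{\gamma b}$ for all $\gamma \in \Gamma$.
\end{prop}

\noindent We ask only for isomorphisms of objects, with no compatibility between them. So the proof will not require equivariant Floer theory.

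\subsection{Milnor fibers} \label{milnor_sec}

Our references are \cite{agv} for Picard--Lefschetz theory and Seidel's book \cite{seidel} for its symplectic form; for Milnor fibers see also \cite[\S2]{keating}.

Let $V = \C^\Omega$, choose an integer $r \ge 3$, and let $n = \dim V + r - 1$. Let $F$ be a polynomial of degree $d$ on $V$ whose leading form is nonsingular, and suppose that $-i$ is a regular value of $F$, where $i = \sqrt{-1}$. Consider the $n$-dimensional hypersurface
\[ F(y) + z_1^2 + \dotsb + z_r^2 = -i. \]
We will only use finitely many compact families of such $F$. So after rescaling $y$ and $z$, all of our equations are small perturbations of their weighted homogeneous leading parts, and the intersection with the unit ball is a Milnor fiber. Let $M_F$ be the completion of this Liouville domain. A path of polynomials identifies the manifolds $M_F$ along it by exact symplectomorphisms. We consider Lagrangian spheres up to Hamiltonian isotopy, and on these the identification depends only on the homotopy class of the path.

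A nondegenerate critical point $x$ of $F$, together with an arc from $-i$ to $F(x)$ that meets no critical value before its end, determines a vanishing cycle, which is a Lagrangian sphere in $M_F$. We use the following standard facts.
\begin{itemize}
\item[(V1)] A vanishing cycle is unchanged when $F$, $x$, and the arc are deformed continuously.
\item[(V2)] Two critical points with the same value and the same arc give disjoint spheres. The two spheres in a distinguished basis for an $A_2$ singularity meet transversely in one point.
\item[(V3)] Suppose that $F$ is Morse with distinct critical values, all in the open unit disk. A system of disjoint arcs to them inside the disk, ordered from left to right at $-i$, gives a \emph{distinguished basis} of vanishing cycles. Any two systems of arcs differ by a braid, and the bases differ by the corresponding sequence of Hurwitz moves $(L,L') \mapsto (\tau_L L', L)$ and their inverses. Here $\tau_L$ is the Dehn twist.
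\item[(V4)] In the $\Z$-graded derived Fukaya category over $\Q$, we have
\[ \tau_L L' \cong \Cone\bigl( HF^*(L,L') \otimes L \to L' \bigr) \]
by \cite[Cor.~17.17]{seidel}. Moreover $HF^*(L,L) = H^*(S^n)$, and the Floer product makes $HF^j(L,L')$ dual to $HF^{n-j}(L',L)$.
\end{itemize}

Let $f = \sum_{\omega \in \Omega} y_\omega^d$ and $M = M_f$. Let $\cR$ be the space of polynomials
\[ F = \sum_{\omega \in \Omega} h_\omega(y_\omega), \]
where each $h_\omega$ is real and monic of degree $d$, with $d-1$ distinct real critical points. Let $\overline\cR$ be its closure, where the critical points may collide. Both spaces are contractible, $f$ lies in $\overline\cR$, and every $F \in \overline\cR$ has only real critical values. So we can identify $M_F$ with $M$ for all $F$ in or near $\overline\cR$.

The critical points $x_a$ of $F \in \cR$ are nondegenerate and are indexed by $a \in I^\Omega$. Let
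\[ L_a \subset M \]
be the vanishing cycle of $x_a$ along the straight segment from $-i$ to $F(x_a)$. By (V1) it does not depend on $F$. Since $\Sym(\Omega)$ preserves $f$ and $\cR$, we have
\begin{equation} \label{permuted}
g L_a = L_{ga} \qquad \text{for all } g \in \Sym(\Omega).
\end{equation}

The next lemma is a version of \cite[Thm.~1.1]{fu}. The proof there adds one variable at a time; we give a different one, which applies directly to the symmetric basis $L_a$.

\begin{lem} \label{floer}
If $a$ and $b$ are incomparable then $HF^*(L_a,L_b) = 0$. If $a \prec b$ then $HF^*(L_a,L_b)$ is 1-dimensional. If $a \prec b \prec c$ then the product of generators is non-zero.
\end{lem}
\begin{proof}
Suppose that $a_\omega \not\preceq b_\omega$ for some $\omega$. Then $h_\omega$ can be chosen to take a larger value at the critical point $a_\omega$ than at $b_\omega$. If the two points are adjacent this is automatic. If not, then on the way from $a_\omega$ to $b_\omega$ there is an interval between consecutive critical points along which $h_\omega$ decreases, and we move all the other critical points close to the ends of that interval. By rescaling we can make the contribution of $h_\omega$ dominate the others, so that $F(x_a) > F(x_b)$.

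Thus if $a$ and $b$ are incomparable, $F(x_a) - F(x_b)$ takes both signs on $\cR$. Hence it vanishes somewhere, and $L_a$ and $L_b$ are disjoint by (V2).

Now suppose that $a \prec b$, and let $S = \{ \omega : a_\omega \ne b_\omega \}$. For each $\omega \in S$, let the adjacent critical points $a_\omega$ and $b_\omega$ of $h_\omega$ collide. This gives $F^* \in \overline\cR$ with a degenerate critical point $x^*$. Choosing $F^*$ generally and subtracting a constant, we can assume that $x^*$ is the only critical point with value 0. If $|S| = 1$ then $x^*$ is an $A_2$ singularity, so $HF^*(L_a,L_b)$ is 1-dimensional by (V2).

Suppose that $|S| \ge 2$. Choose any $\omega_0 \in S$, and let $b'$ be obtained from $b$ by replacing $b_{\omega_0}$ with $a_{\omega_0}$. We claim that composition with the generator of $HF^*(L_{b'},L_b)$ gives an isomorphism
\begin{equation} \label{one_step}
HF^*(L_a,L_{b'}) \to HF^*(L_a,L_b).
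\end{equation}
This will finish the proof: by induction, $HF^*(L_a,L_b)$ is 1-dimensional and is spanned by the product of generators along any maximal chain from $a$ to $b$.

To prove the claim, perturb $F^*$ so that for each $\omega \in S$ the double critical point of $h_\omega$ splits again. Let $t_\omega$ be the value of $h_\omega$ at $b_\omega$ minus its value at $a_\omega$, and adjust the constant term so that $F(x_a) = 0$. The critical values near 0 are the sums
\[ t_{S'} = \sum_{\omega \in S'} t_\omega, \qquad S' \subset S, \]
and the others stay close to non-zero real numbers. For $\omega \ne \omega_0$ fix real perturbations with $t_\omega > 0$ small, and let $s$ be the sum of these $t_\omega$. Let $t = t_{\omega_0}$ range over the simply connected region
\[ \operatorname{Im} t \ge 0, \qquad 0 < |t| \le s, \]
starting from real perturbations for $t > 0$. This is possible because $t$ is a holomorphic function of the difference of the two critical points, vanishing to order 3 at the origin.

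Throughout this family, every $t_{S'}$ lies in the closed upper half-plane. So the segment from $-i$ to a small real number meets no critical value before its end. By (V1), the critical points $x_a$ and $x_{b'}$, whose values are $0$ and $s$, give the spheres $L_a$ and $L_{b'}$ for every $t$. The critical point with value $s+t$ gives $L_b$ for $t > 0$, and gives some other sphere $L''$ for all $t < 0$.

Taking $t = -s$, we see from (V2) that $L''$ is disjoint from $L_a$. On the other hand, take $|t|$ much smaller than the other $t_\omega$ and turn $t$ from positive to negative. Then $s+t$ passes over $s$ and around no other critical value, which is a Hurwitz move: $L'' = \tau_{L_{b'}} L_b$. By (V4), $L''$ is the cone on the generator $L_{b'} \to L_b$. Since $HF^*(L_a,L'') = 0$, the map \eqref{one_step} is an isomorphism.
\end{proof}

\subsection{Proof of Proposition~\ref*{key_prop}}

Identify $\C^{\Omega'}$ with $V$, equivariantly for $\Gamma$. This gives a second system of coordinates on $V$, hence a second Fermat form $f'$, a second space $\cR'$, and spheres $L'_b \subset M_{f'}$ for $b \in I^{\Omega'}$. The construction of \S\ref{milnor_sec} did not use that the coordinates were orthonormal, so Lemma~\ref{floer} applies to the $L'_b$.

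The nonsingular $\Gamma$-invariant forms of degree $d$ make up a non-empty Zariski open subset of a complex vector space. So we can join $f$ to $f'$ by a piecewise linear path $f_t$ of such forms, and use it to regard the $L'_b$ as spheres in $M$. Because $\Gamma$ fixes the whole path, we have
\begin{equation} \label{permuted2}
\gamma L'_b = L'_{\gamma b} \qquad \text{for all } \gamma \in \Gamma.
\end{equation}

Choose $F \in \cR$ near $f$ and $F' \in \cR'$ near $f'$, each with distinct critical values. Order $I^\Omega$ and $I^{\Omega'}$ by increasing critical value. These orders refine $\prec$, and they make $(L_a)$ and $(L'_b)$ into distinguished bases. Join $F$ to $F'$ by a general path of the form $f_t + (\text{small terms of lower degree})$. Along it the polynomials are Morse with distinct critical values, since this fails only in real codimension 2. By (V3), a sequence of Hurwitz moves and their inverses takes $(L_a)$ to $(L'_b)$. The sequence is read off from the motion of the critical values, so it does not depend on $r$.

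Write $\Lambda = \Lambda_\Omega$. Apply the corresponding sequence of left and right mutations to the exceptional collection $(P_a)$, and call the result $(T_b)$. It is a full exceptional collection in $D^b(\Lambda)$, independent of $r$. Choose $C$ so that every $T_b$ is a complex of projectives in degrees $[-C,C]$, and now fix $r$ so that $n > 4C$.

\paragraph{Comparison with the Fukaya category}
Let $\cF$ be the derived Fukaya category of $M$, or of a $\Gamma$-invariant Liouville domain in $M$ large enough to contain all of our spheres and isotopies. Let $B$ be a strictly unital minimal $A_\infty$ model for the endomorphisms of $\bigoplus L_a$. By Lemmas~\ref{cube} and~\ref{floer} and (V4), we can grade the $L_a$ so that $B$ is concentrated in degrees $0$ and $n$, with $B^0 = \Lambda$ and with $B^n = \Lambda^\vee$ as a bimodule. The higher products have negative degree, so they vanish on $\Lambda$. Thus $\Lambda$ is an $A_\infty$ subalgebra of $B$, and passing to twisted complexes gives an exact functor
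\[ \iota \colon D^b(\Lambda) \to \cF, \qquad \iota P_a = L_a. \]
For complexes of projectives $T$ and $T'$, the sequence $0 \to \Lambda \to B \to \Lambda^\vee[-n] \to 0$ gives a long exact sequence
\begin{equation} \label{les}
\dotsb \to \Hom^j(T,T') \to \Hom^j(\iota T, \iota T') \to \Hom^{n-j}(T',T)^\vee \to \dotsb.
\end{equation}

If $(T,T')$ is an exceptional pair then the third term vanishes, so $\iota$ is bijective on $\Hom^*(T,T')$. With (V4) and its dual form, this shows that $\iota$ turns mutations into Hurwitz moves. By induction, $\iota T_b \cong L'_b$ for some grading of $L'_b$. Lemma~\ref{floer} then computes the morphisms between the $T_b$ and their compositions, and by Lemma~\ref{cube}(a), suitable shifts of the $T_b$ form an $\Omega'$-collection.

\paragraph{The action of $\Gamma$}
An element $\gamma \in \Gamma$ is an automorphism of the Liouville domain, so a graded lift of it induces an $A_\infty$ autoequivalence $\gamma_*$ of $\cF$. By \eqref{permuted} it takes each $L_a$ to a shift of $L_{\gamma a}$. These shifts are all equal by Lemma~\ref{cube}(a), so we can make them zero.

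Then $\gamma_*$ induces an $A_\infty$ automorphism of $B$. Its higher components have negative degree, so it restricts to an ordinary automorphism of $\Lambda$. By Lemma~\ref{cube}(b), this differs from the permutation action of $\gamma$ by an inner automorphism. Hence $\gamma_* \iota T \cong \iota(\gamma T)$ for every $T$, and \eqref{permuted2} shows that $\iota(\gamma T_b)$ and $\iota T_{\gamma b}$ are isomorphic up to a shift.

Call the objects $\gamma T_b$ and $T_{\gamma b}$ by the names $T$ and $T'$, in such an order that $\iota T \cong \iota T'[j]$ with $j \le 0$. Morphisms between $T$ and $T'$ have degrees in $[-2C,2C]$, and $n > 4C$, so by \eqref{les} the functor $\iota$ is bijective on morphisms of degree $\le 2C$ among these two objects. Thus our isomorphism lifts to a non-zero map $T \to T'[j]$, which forces $j \ge -2C$. Its inverse has degree $-j \le 2C$, so it lifts as well, and the two lifts are mutually inverse.

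So $\gamma T_b$ is a shift of $T_{\gamma b}$. Now shift the $T_b$ to form an $\Omega'$-collection. Then $\gamma T_b \cong T_{\gamma b}[j]$ with $j$ independent of $b$, by Lemma~\ref{cube}(a), and $j = 0$ because $\gamma$ has finite order. \qed

\section{Twisted Fermat orbifolds} \label{orb_sec}

\subsection{The split case}

Let $\Omega$ be a set with $d$ elements. The ring
\[ R = \Q[y_\omega : \omega \in \Omega] \big/ \bigl( \textstyle\sum y_\omega^d \bigr) \]
is graded by the Abelian group $\LL$ with generators $\vec y_\omega$ and $\vec c$ and relations $d\,\vec y_\omega = \vec c$. Let $Z_\Omega$ be the quotient stack of $\operatorname{Spec} R \setminus 0$ by the group with character group $\LL$. The group $\Sym(\Omega)$ acts on it. If $\Omega$ is the $G$-set attached to $E$, then $Z_E$ is the twist of $Z_\Omega \otimes k$ by $G \to \Sym(\Omega)$.

We need two known results. First, the line bundles $\cO(\vec x)$ with $0 \le \vec x \le (d-2)\vec c$ form a full strong exceptional collection on $Z_\Omega$; this is due to Ishii and Ueda, and can be found in \cite[\S6.1]{himo}. Here $\vec x \ge 0$ means that $\vec x$ is a sum of $\vec y_\omega$'s, so the collection is stable under $\Sym(\Omega)$.

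Second, $D^b(Z_\Omega)$ is equivalent to the $\LL$-graded singularity category of $R$, that is, to the category of $\LL$-graded matrix factorizations of $\sum y_\omega^d$. This is Orlov's theorem \cite{orlov_lg} in its $\LL$-graded form; see \cite[Thm.~1.4]{fu} and \cite[\S5.2]{himo}. The equivalence identifies both categories with one full subcategory of the derived category of graded $R$-modules. That subcategory is defined by degree conditions that are symmetric in the variables, so the equivalence commutes with $\Sym(\Omega)$.

\begin{lem} \label{split_collection}
There is an $\Omega$-collection $(U_a)$ in $D^b(Z_\Omega)$ with $g U_a \cong U_{ga}$ for all $g \in \Sym(\Omega)$.
\end{lem}
\begin{proof}
Graded matrix factorizations of $y^d$ in one variable form the derived category of a quiver of type $A_{d-1}$, with any orientation we like. So they are generated by objects $u_j$, $j \in I$, whose graded endomorphism algebra is the incidence algebra of $I$. Let $U_a$ be the tensor product of the factorizations $u_{a_\omega}(y_\omega)$. With the $\LL$-grading, the morphism complexes between these are the tensor products of the ones in one variable, so the graded endomorphism algebra is $\Lambda_\Omega$.

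The $U_a$ generate the Koszul factorizations of all twists of the residue field, and these generate the whole category \cite[\S4]{fu}. Finally $g U_a \cong U_{ga}$ because the tensor product of matrix factorizations is symmetric.
\end{proof}

The sum of an $\Omega$-collection is a tilting object. It identifies the derived category with $D^b(\Lambda_\Omega)$, and Fourier--Mukai kernels with complexes of bimodules. A complex of $\Lambda_\Omega$-bimodules whose functor fixes each $P_a$ up to isomorphism is just $\Lambda_\Omega$, twisted by an automorphism that fixes the idempotents. So Lemma~\ref{cube}(b) gives the following rigidity, over any field containing $\Q$:
\begin{itemize}
\item[$(*)$] If two equivalences, given by kernels or bimodules, take each member of an $\Omega$-collection to isomorphic objects, then their kernels are isomorphic.
\end{itemize}
In particular, the equivalence $D^b(\Lambda_\Omega) \cong D^b(Z_\Omega)$ given by Lemma~\ref{split_collection} commutes with each $g \in \Sym(\Omega)$ up to isomorphism.

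\subsection{Proof of Theorem~\ref*{zeta_thm}}

Let $\Omega$ and $\Omega'$ be the $G$-sets attached to $E$ and $E'$.

Suppose first that there is an equivalence. Then $K_0(\bar Z_E) \cong K_0(\bar Z_{E'})$ as $G$-modules. By Lemma~\ref{split_collection}, the trace of $\sigma \in G$ on $K_0(\bar Z_E)$ is the number of its fixed points in $I^\Omega$, which is $d-1$ raised to the number of cycles of $\sigma$ on $\Omega$. The numbers of cycles of all powers of a permutation determine its cycle type. So $\sigma$ has the same number of fixed points on $\Omega$ as on $\Omega'$, and the algebras are arithmetically equivalent.

Conversely, suppose that they are arithmetically equivalent. Let $\Gamma$ be a finite quotient of $G$ through which both actions factor. Proposition~\ref{key_prop} gives an $\Omega'$-collection $(T_b)$ in $D^b(\Lambda_\Omega) \cong D^b(Z_\Omega)$. It is defined over $\Q$, so its base change to $\bar Z_E$ satisfies $\sigma T_b \cong T_{\sigma b}$ for the twisted action of every $\sigma \in G$. On $\bar Z_{E'}$ we have the $\Omega'$-collection $(U'_b)$ of Lemma~\ref{split_collection}, with $\sigma U'_b \cong U'_{\sigma b}$. Let
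\[ \Phi \colon D^b(\bar Z_{E'}) \to D^b(\bar Z_E) \]
be an equivalence taking $U'_b$ to $T_b$, and let $\cK$ be its kernel. The conjugate $\sigma \Phi \sigma^{-1}$ also takes $U'_b$ to $T_b$, so $\sigma \cK \cong \cK$ by $(*)$. The endomorphism ring of $\cK$ is the center of $\Lambda_{\Omega'} \otimes \bar k$, which is $\bar k$.

It remains to descend $\cK$. The obstruction is a class in $\operatorname{Br}(k)$, which we kill with an Euler characteristic, as in \cite[\S3]{aafh}. Choose a model of $\cK$ over a finite Galois extension of $k$, say of degree $e$, and let $\cK_0$ be its pushforward to $Z_{E'} \times Z_E$. Then $\cK_0 \otimes \bar k \cong \cK^{\oplus e}$, so $A = \End(\cK_0)$ is a central simple $k$-algebra of degree $e$.

The object $\Phi(\cO)$ is exceptional, and its class in $K_0(\bar Z_E)$ is $G$-invariant. This group has a $G$-stable basis of line bundles $\cO(\vec x)$, and each one is defined over the fixed field of the stabilizer of the character $\vec x$. Pushing forward from those fields, we see that every orbit sum, and hence every invariant class, is the class of an object defined over $k$. Choose $Q \in D^b(Z_E)$ with the same class as $\Phi(\cO)$. Then
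\[ \Hom^*(Q, \Phi_{\cK_0}(\cO)) \]
is a graded $A$-module whose Euler characteristic over $k$ is $e \cdot \chi(\Phi\cO,\Phi\cO) = e$. But the dimension of any $A$-module is divisible by $e \cdot \ind(A)$. So $A$ is split, and a primitive idempotent cuts out a summand of $\cK_0$ whose base change is $\cK$. This summand induces an equivalence, since the unit and counit of adjunction become isomorphisms over $\bar k$. \qed

\section{From orbifolds to varieties} \label{var_sec}

In \S\ref{cover_sec} we lift the equivalence of Theorem~\ref{zeta_thm} to cyclic covers, which removes the stabilizers in codimension 1. In \S\ref{res_sec} we replace the covers with crepant resolutions defined over $k$. In \S\ref{norm_sec} we identify the resulting varieties birationally.

\subsection{Cyclic covers} \label{cover_sec}

By a \emph{branching datum} we mean a smooth projective variety $B$ over $k$, a line bundle $\cL$, and a section $s$ of $\cL^d$ whose divisor $D$ is reduced and has simple normal crossings over $\bar k$. We allow $B$ to be a point and $s \in k^\times$.

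Let $\cB \to B$ be the stack obtained by taking a $d$th root of each geometric component of $D$. It carries a divisor $\cD$ with $d\cD = D$, and $s$ trivializes the $d$th power of
\[ \cM = \cO(\cD) \otimes \cL^{-1}. \]
This defines a $\mu_d$-torsor $W(s) \to \cB$, whose coarse space is the cyclic cover
\[ V(s) = \{ u^d = s \} \]
in the total space of $\cL$. Near a point where $j \ge 1$ components of $D$ meet, $W(s)$ is \'etale locally the product of a smooth variety with $[\A^j / (\mu_d^j \cap \mathrm{SL}_j)]$.

For example, let $H_E \cong \P^{d-2}$ be the hyperplane $\Tr(x) = 0$ in $\P(E)$, with $\cL = \cO(1)$ and $s = N_E(x)$. The root stack is $Z_E$, via $x = y^d$, and
\[ \omega_{Z_E} = \cO(1-d) \otimes \cO((d-1)\cD) = \cM^{-1}. \]
Given another branching datum $(B,\cL,s)$, the section $N_E(x) \cdot s$ defines a branching datum on $H_E \times B$, with root stack $Z_E \times \cB$.

The following is a variant of Bridgeland and Maciocia's lifting of equivalences to canonical covers \cite{bm}.

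\begin{prop} \label{covers}
Let $E$ and $E'$ be arithmetically equivalent of degree $d \ge 3$. There is a $\lambda \in k^\times$ such that for every branching datum $(B,\cL,s)$,
\[ D^b\bigl(W(N_E(x) \cdot s)\bigr) \cong D^b\bigl(W(\lambda N_{E'}(x) \cdot s)\bigr). \]
\end{prop}
\begin{proof}
Let $\cK$ be the kernel of an equivalence $\Phi \colon D^b(Z_E) \to D^b(Z_{E'})$ over $k$. Its left and right adjoint kernels agree, so there is an isomorphism
\[ \varphi \colon \cK \otimes \pi_1^* \cM_E \to \cK \otimes \pi_2^* \cM_{E'}. \]
The $d$th iterate of $\varphi$, combined with the trivializations of $\cM_E^d$ and $\cM_{E'}^d$, is an automorphism of $\cK$, hence a scalar. Replacing $N_{E'}$ with $\lambda N_{E'}$ rescales the second trivialization, and we choose $\lambda$ to make the scalar equal to 1.

Let $\pi \colon W \to Z_E \times \cB$ and $\pi' \colon W' \to Z_{E'} \times \cB$ be the two covers. The monad $\pi_* \pi^*$ is tensoring with the algebra
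\[ \bigoplus_{j \in \Z/d} (\cM_E \boxtimes \cM_B)^j, \]
and similarly for $\pi'$. By our choice of $\lambda$, the iterates of $\varphi$ show that the equivalence $\Phi \boxtimes \mathrm{id}$ carries one monad to the other. So it identifies their categories of modules.

Because $\pi$ is finite \'etale, the counit $\pi^* \pi_* \to \mathrm{id}$ has a natural section. Since the categories are idempotent complete, this implies that $\pi_*$ identifies $D^b(W)$ with the category of modules over the monad \cite[Lem.~2.10]{balmer}. It also implies that a triangle in $D^b(W)$ is distinguished as soon as its pushforward is, being a summand of the pullback of its pushforward. The same holds for $W'$, so we get an exact equivalence $D^b(W) \cong D^b(W')$.
\end{proof}

\subsection{Crepant resolutions over $k$} \label{res_sec}

Over $\bar k$ the singularities of $V(s)$ have well-known crepant resolutions, but these depend on an ordering of the components of $D$, so they need not descend. We can do better if $d$ is divisible enough. It is important that ``enough'' depend only on the size of the Galois orbits of components, because in our application the number of components grows with $d$.

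Say that $d$ is \emph{good for $n$} if it is divisible by $n!$ and the lattice simplex
\begin{equation} \label{small_simplex}
\{ w \in \R^n_{\ge 0} : w_1 + 2w_2 + \dotsb + n w_n = d \}
\end{equation}
has a regular unimodular triangulation. By the theorem of Knudsen, Mumford, and Waterman \cite[Ch.~III]{kkms}, any lattice polytope has a multiple with such a triangulation. So every positive integer has a multiple that is good for $n$.

\begin{prop} \label{resolution}
Let $(B,\cL,s)$ be a branching datum with $D \ne 0$. Suppose that every $G$-orbit of components of $\bar D$ has at most $n$ elements, and that $d$ is good for $n$. Then $V(s)$ has a projective crepant resolution $X$, defined over $k$ and an isomorphism away from $D$, with
\[ D^b(X) \cong D^b(W(s)). \]
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of components of $\bar D$. The variety $V = V(s)$ is toroidal, with local models $u^d = \prod x_j$. These are given by faces of the cone over the simplex
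\[ \Delta = \{ v \in \R_{\ge 0}^\Sigma : \textstyle\sum v_j = d \}, \]
in the lattice of $v \in \Z^\Sigma$ with $d \mid \sum v_j$. A lattice subdivision $\cT$ of $\Delta$ gives a crepant modification $V_\cT \to \bar V$. The subdivisions below will all be $G$-invariant and give projective modifications, so these descend to $k$. If $\cT$ is a triangulation then $V_\cT$ has quotient singularities, and we let $\cV_\cT$ be its canonical smooth stack. For the trivial triangulation this is $W(s)$, and for a unimodular one it is a smooth variety.

We use Kawamata's theorem \cite[Thm.~4.2]{kawamata}: for a crepant toroidal divisorial contraction or flop between varieties with quotient singularities, pulling back and pushing forward along the normalized fiber product of the canonical stacks is an equivalence.

Suppose that $\cT$ and $\cT'$ refine a common $G$-invariant subdivision $\cS$, and that on each cell of $\cS$ they are equal, or differ by one star subdivision of a simplex, or differ by the flip of a single circuit. Kawamata's functor is then defined over $k$ and linear over $V_\cS$. So we can check that it is an equivalence over $\bar k$ and \'etale locally on $V_\cS$, where his theorem applies. Thus $D^b(\cV_\cT) \cong D^b(\cV_{\cT'})$. It is therefore enough to get from the trivial triangulation to a unimodular one by such moves.

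\medskip
\emph{Step 1.} Take the $G$-orbits $O \subset \Sigma$ one at a time. For $j = |O|, |O|-1, \dotsc, 2$, make star subdivisions at the barycenters of all faces spanned by $j$ elements of $O$. These barycenters are lattice points because $j \mid d$. At stage $j$, no simplex contains more than $j$ of the original vertices from $O$, so no simplex contains two of the faces being subdivided. Thus each stage is an allowed move.

At the end, $\Delta$ is divided into the chambers of the reflection group $\prod_O \Sym(O)$. Numbering the elements of each orbit, a fundamental chamber is
\[ \Delta_0 = \{ v \in \Delta : v_{O,1} \ge v_{O,2} \ge \dotsb \ge v_{O,|O|} \text{ for every } O \}. \]

\emph{Step 2.} We show that $\Delta_0$ has a regular unimodular triangulation. In the integral coordinates $t_{O,j} = v_{O,j} - v_{O,j+1}$, where $v_{O,|O|+1} = 0$, it is given by
\[ t_{O,j} \ge 0, \qquad \sum_{O,j} j \, t_{O,j} = d. \]
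Let $O_0$ be a largest orbit, and replace each coordinate $t_{O_0,j}$ with $w_j = \sum_O t_{O,j}$. The $w_j$ range over a face of \eqref{small_simplex}, which has a regular unimodular triangulation. We recover $\Delta_0$ by adding the remaining coordinates one at a time, subject to
\[ 0 \le t_{O,j} \le w_j - \sum_{O' \text{ already added}} t_{O',j}. \]
Now apply the chimney lemma \cite[Thm.~2.8]{hpps}: if a lattice polytope $Q$ has a regular unimodular triangulation, and $\ell \le \ell'$ are integral affine functions on $Q$, then $\{ (q,t) : q \in Q,\ \ell(q) \le t \le \ell'(q) \}$ has one as well.

\medskip
\emph{Step 3.} The regular triangulations of $\Delta_0$ with lattice vertices are the vertices of a secondary polytope, whose edges are modifications along circuits \cite[Ch.~7, Thm.~2.10]{gkz}. So the trivial triangulation of $\Delta_0$ is joined to the one from Step 2 by a chain of flips, star subdivisions, and their inverses.

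Extend every subdivision in this chain to $\Delta$ using $\prod_O \Sym(O)$. This is consistent, because each orbit of that group meets $\Delta_0$ in exactly one point. The extended subdivisions are $G$-invariant. Their convex support functions extend in the same way, so they give modifications that are projective over the one from Step 1. Consecutive triangulations differ by an allowed move, and the last one is unimodular.
\end{proof}

\subsection{Proof of Theorem~\ref*{norm_thm}} \label{norm_sec}

Let $E$ have degree $n$, and let $E_0$ be an arithmetically equivalent algebra with $k$ as a factor. Choose a multiple $d = (r+1)n$ of $4n$ that is good for $n$. The algebras
\[ A = E \times E^r \qquad \text{and} \qquad A_0 = E_0 \times E^r \]
are arithmetically equivalent of degree $d$, and their field factors have degree at most $n$. Let $\lambda$ be the constant that Proposition~\ref{covers} attaches to the pair $(A,A_0)$.

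\paragraph{The rational examples}
Take $B = \P(A)$, $\cL = \cO(1)$, and $s = c^{-1} N_A(b)$. By Propositions~\ref{covers} and~\ref{resolution}, there are derived equivalent smooth projective varieties $Y$ and $X$ resolving the cyclic covers
\begin{align*}
N_A(x) \, N_A(b) &= c \, u^d && \text{of } H_A \times \P(A), \\
N_{A_0}(x) \, N_A(b) &= \lambda^{-1} c \, u^d && \text{of } H_{A_0} \times \P(A),
\end{align*}
respectively. To find their birational types, use the two scalings to put $u = 1$ and to put the first component $b_0$ of $b = (b_0,b') \in E \times E^r$ in a fixed affine hyperplane of $E$ that misses the origin. Write $x = (x_0,x')$, with $x_0$ in $E$ or $E_0$ and $x' \in E^r$. Replace the variable $b'$ with $y = x' b' \in E^r$. The equations become
\[ \Tr(x') = -\Tr(x_0), \qquad N(x_0) \, N(b_0) \, N(y) = c \ \text{ or } \ \lambda^{-1} c. \]
Now $x'$ appears only in the first equation, which is linear, so it contributes a factor of $\A^{rn-1}$.

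For $X$, we can solve the second equation for the component of $x_0$ in the factor $k$ of $E_0$. So $X$ is rational. For $Y$, we replace the first component $y_1$ of $y$ with the product $x_0 b_0 y_1 \dotsm y_r \in E$. The second equation then says that this product has norm $c$, and the remaining variables are free. So $Y$ is birational to the product of $T_{E,c}$ with an affine space.

\paragraph{The Calabi--Yau examples}
Because $k$ is a factor of $E_0$, there is an $x_0 \in E_0^\times$ with $N(x_0) = \lambda^{-1} c$. Choose an invertible $x' \in E^r$ with $\Tr(x') = -\Tr(x_0)$, and let $c' = c\,N(x')$. Then $T_{E,c'} \cong T_{E,c}$, because $N(x')$ is a norm from $E$.

Take $B$ to be a point and $s = 1/c'$. We get derived equivalent crepant resolutions $Y$ and $X$ of
\[ \{ \Tr(x) = 0,\ N_A(x) = c' u^d \} \quad \text{and} \quad \{ \Tr(x) = 0,\ N_{A_0}(x) = \lambda^{-1} c' u^d \}, \]
respectively. These are hypersurfaces of degree $d$ in $\P^{d-1}$ with rational singularities, so $X$ and $Y$ are Calabi--Yau. The point $x = (x_0,x')$, $u = 1$ lies off the branch divisor, so it gives a $k$-point of $X$. Multiplying together the $r+1$ components of $x/u \in E^{r+1}$ gives a rational map from $Y$ to $T_{E,c'}$. \qed

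\section{Counterexamples over number fields} \label{nf_sec}

It remains to find $E$ and $c$ as in Theorem~\ref{norm_thm} such that $T_{E,c}$ has index $m$. Multinorm equations that violate the Hasse principle are classical for $m = 2$ \cite[Exercise~5]{cf}, and were studied in general by Bayer-Fluckiger, Lee, and Parimala \cite{blp}. We give a direct argument for the cases we need.

\subsection{Proof of Theorem~\ref*{index_thm}}

We can assume that $m \ge 2$. Let $\Gamma = (\Z/m)^2$, and let
\[ \Omega = \coprod_C \Gamma/C, \]
where $C$ runs over the cyclic subgroups of order $m$. Every cyclic subgroup of $\Gamma$ is contained in one of these.

\begin{lem} \label{group_lemma} \
\begin{enumerate}
\item There is a $\Gamma$-set $\Omega_0$ with a fixed point such that $\C^{\Omega_0} \cong \C^\Omega$.
\item There is a function $\psi \colon \Gamma \to \Z/m$ that is additive on every cyclic subgroup, vanishes on the two coordinate axes, and has $\psi(1,1) = 1$.
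\end{enumerate}
\end{lem}
\begin{proof}
By taking products over the primes dividing $m$, we reduce both parts to the case $m = p^e$.

For (a), the subgroups $C$ are the points of $\P^1(\Z/p^e)$. So the trivial character occurs $p^e + p^{e-1}$ times in $\C^\Omega$, and each character of order $p^j > 1$ occurs $p^{e-j}$ times. The representation spanned by $\Gamma/p^j\Gamma$ contains each character of order at most $p^j$ once. So we can take $\Omega_0$ to consist of one copy of $\Gamma$, then $p^{e-j} - p^{e-j-1}$ copies of $\Gamma/p^j\Gamma$ for each $0 < j < e$, and finally $p^e$ fixed points.

For (b), let $\psi(a,b) = a$ if the subgroup generated by $(a,b)$ contains $(p^{e-1},p^{e-1})$, and let $\psi(a,b) = 0$ otherwise. All non-trivial subgroups of a cyclic $p$-group contain the same subgroup of order $p$. So on any cyclic subgroup, $\psi$ is either the first projection or zero.
\end{proof}

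Choose a prime $q_1 \equiv 1 \pmod{2m}$, and then a prime $q_2$ that splits completely in $\Q(\zeta_{2mq_1}, \sqrt[m]{q_1})$, both unramified in $k$. Let $K_j \subset \Q(\zeta_{q_j})$ be the subfield of degree $m$, which is real. Then $q_2$ splits completely in $K_1$, and $q_1$ splits completely in $K_2$. So $K = k K_1 K_2$ has Galois group $\Gamma$ over $k$, and at a place over $q_j$, the inertia and decomposition groups both equal the $j$th coordinate axis. All other places are unramified. Thus every decomposition group $\Gamma_v$ is cyclic.

Because $\Gamma$ is generated by inertia groups, $K$ is linearly disjoint from the Hilbert class field of $k$. So by Chebotarev's theorem there is a principal prime ideal $(c)$, unramified in $K$, whose Frobenius element is $(1,1)$. Let
\[ E = \prod_C K^C. \]
By Lemma~\ref{group_lemma}(a), this algebra satisfies the hypothesis of Theorem~\ref{norm_thm}.

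\begin{prop} \label{torsor_index}
The variety $T_{E,c}$ has points over every completion of $k$, and has index $m$.
\end{prop}
\begin{proof}
Each $\Gamma_v$ lies in some $C$, so $E \otimes k_v$ has $k_v$ as a factor and its norm is surjective. For the same reason $T_{E,c}$ has a point over each of the fields $K^C$, so its index divides $m$.

Let $\theta_v \colon k_v^\times \to \Gamma_v$ be the local Artin map, and define
\[ \phi \colon k^\times \to \Z/m, \qquad \phi(a) = \sum_v \psi(\theta_v(a)). \]
This is a homomorphism, because $\psi$ is additive on each $\Gamma_v$. If $a$ is a norm from $K^C$, then every $\theta_v(a)$ lies in $C$, and $\psi$ is additive on $C$, so
\[ \phi(a) = \psi\Bigl( \sum_v \theta_v(a) \Bigr) = 0 \]
by Artin reciprocity. Thus $\phi$ vanishes on $N(E^\times)$. On the other hand $\phi(c) = 1$: the place $(c)$ contributes $\psi(1,1)$, the places over $q_1$ and $q_2$ contribute nothing because $\psi$ vanishes on the axes, and $\theta_v(c) = 0$ everywhere else.

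If $T_{E,c}$ has a point over an extension of degree $\delta$, then taking norms down to $k$ shows that $c^\delta \in N(E^\times)$. Applying $\phi$ gives $m \mid \delta$.
\end{proof}

The index of a smooth variety equals that of any dense open subset \cite[Prop.~6.8]{gll}. So the variety $Y$ of Theorem~\ref{norm_thm}(a) has index $m$, and the variety $Y$ of Theorem~\ref{norm_thm}(b) has index divisible by $m$. The former has points over every completion, because the $k_v$-points of $T_{E,c}$ are Zariski dense. This proves Theorem~\ref{index_thm}. \qed

\subsection{An explicit norm equation}

For $k = \Q$ and $m = 3$ we can use the primes 7 and 181, since each is a cube modulo the other. The algebra $E$ is the product of the four cyclic cubic fields $F_1, \dotsc, F_4$ of conductor dividing $7 \cdot 181$. If $K$ is their compositum, the arithmetic equivalence is the identity
\[ \zeta_{F_1} \, \zeta_{F_2} \, \zeta_{F_3} \, \zeta_{F_4} = \zeta_K \, \zeta_\Q^3. \]
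Since 2 is not a cube modulo 7 or 181, we can take $c = 2$. Thus the equation
\[ N_{F_1}(y_1) \, N_{F_2}(y_2) \, N_{F_3}(y_3) \, N_{F_4}(y_4) = 2 \]
has no solution over any number field of degree prime to 3, and yet it is stably birational to a smooth projective variety with the same derived category as a $\Q$-rational one.

\end{document}
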